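# Raman-dressed Bose gases in the thermodynamic limit: a microscopic derivation of the anisotropic critical velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasi-particle description of a Raman-dressed Bose gas is derived from the many-body Schrödinger equation, for repulsive potentials with three arbitrary scattering lengths. The error in the density response vanishes as a power of the gas parameter, uniformly in the volume, and condensation is not assumed. To second order in its strength, a moving disorder potential is shown to feel no drag at velocities inside a convex set, and a strictly positive drag outside it. This set is determined by an explicit cubic polynomial, which gives the exact boundary between phonon- and roton-limited superfluidity.

---

Many properties of a quantum fluid are explained by replacing its interacting atoms with free quasi-particles. Superfluidity is the classic example: an obstacle moves without friction if it is too slow to emit one [1]. The quasi-particles are usually obtained by postulating a condensate and discarding terms in the Hamiltonian. Here we ask whether the resulting critical velocity belongs to the original many-body system, for a gas whose dispersion relation has been reshaped by light.

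Higbie and Stamper-Kurn [2] predicted that Raman coupling of two internal states gives a condensate a roton and an anisotropic critical velocity. They used the Bogoliubov approximation with equal scattering lengths. The gas has since been realized [3] and its roton observed [4]. The theory now includes spin-dependent interactions and sound velocities [5], the finite roton gap [5,6], arbitrary directions of motion [7], drag forces [7,8] and perturbative corrections [9]. All of this work starts from the same approximation, and roton-limited velocities were found numerically or estimated.

Rigorous derivations of dilute-gas dynamics [10,11] treat samples of fixed size relative to the healing length. They have been extended to Rabi-coupled gases with a spin-independent potential, and to spin-dependent forces in a mean-field scaling [12]. Large volumes have been reached for dense, weakly coupled scalar gases [13]. Recent preprints establish condensation and depletion, which are static properties, for the dilute scalar gas in the thermodynamic limit [14].

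In this Letter, we obtain three results for the dilute dressed gas. The first, Eq. (6), bounds the error of the Bogoliubov density response independently of the volume. It allows unequal scattering lengths, so that collisions and dressing do not commute. The second, Eqs. (27)–(30), determines the Landau velocity algebraically. The third, Eqs. (31)–(32), shows that this velocity is the threshold for drag in the many-body dynamics. We borrow soft potentials and small boxes from Ref. [15], control by a conserved quantity from Ref. [16], and the idea of correcting an observable by a pair term from Ref. [11].

Let us consider $N$ bosons with internal states $\uparrow,\downarrow$ in a cube of side $L\ge1$, at density $\rho=N/L^3$. We set $\hbar$ and the mass to 1. For momentum transfer $k\hat z$, Rabi frequency $\Omega$ and detuning $\delta$, with $k,\Omega>0$, one atom has the Hamiltonian

$$h(p)=\tfrac12\left(p-\tfrac12k\sigma_z\hat z\right)^2+\tfrac12\delta\sigma_z-\tfrac12\Omega\sigma_x .$$

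Atoms in states $\alpha,\beta$ interact through $w_{\alpha\beta}(r)=a^{-2}w^0_{\alpha\beta}(r/a)$, where $a=1/(4\pi\rho)$. Each $w^0_{\alpha\beta}=w^0_{\beta\alpha}$ is smooth, radial, nonnegative, positive at the origin and supported in $|r|\le r_0$. Its scattering length is $g_{\alpha\beta}$. We also write $w$ and $g$ for the corresponding diagonal $4\times4$ matrices.

The physical scattering lengths are $ag_{\alpha\beta}$, and the mean-field energies are $g_{\alpha\beta}$. Thus $a\to0$ is the dilute limit in which interaction, recoil and Raman energies remain comparable, as in Ref. [2]. Our small parameter is

$$\eta=a^{1/31}=(4\pi\rho a^3)^{1/62}.\tag{1}$$

Constants $C$ never depend on $L$, $a$, the time, or the probe strength $\lambda$ introduced below.

The dressed spinors are $\chi=(\sin\frac\theta2,\cos\frac\theta2)$ and $\chi'=(-\cos\frac\theta2,\sin\frac\theta2)$. Numerical spinor indices refer to this basis, and $P'$ projects on $\chi'$. Let $M(\psi)$ be diagonal with entries $\sum_\beta g_{\alpha\beta}|\psi_\beta|^2$, and put $M=M(\chi)$ and $\mu=\chi^TM\chi$. We take $\theta\in(0,\pi)$ to solve

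$$\Omega\cot\theta=\delta+\tfrac12k^2\cos\theta+M_{\uparrow\uparrow}-M_{\downarrow\downarrow}.\tag{2}$$

At $Q=-\frac12k\cos\theta\,\hat z$ one then has $h(Q)+M=\text{const}+WP'$, with $W=\Omega/\sin\theta$. We measure momenta from $Q$ and impose periodic boundary conditions. Up to a constant, the exact Hamiltonian is

$$H=H_0+\sum_i\left(Vp_z+WP'-M+\tfrac\mu2\right)_i,\qquad H_0=\sum_i\tfrac12p_i^2+\sum_{i<j}w_{ij}.\tag{3}$$

Here $V_{11}=0$, $V_{12}=V_{21}=\kappa_1=\frac k2\sin\theta$ and $V_{22}=-\kappa_2=-k\cos\theta$.

Now add a probe $\lambda\sum_iU(x_i,t)$, where $U$ contains only wavevectors $|q|\le q_0$ and $|U|+|\partial_tU|\le C$. Bogoliubov theory predicts the relative density $1+\lambda n_B$, where $n_B=2\,\mathrm{Re}\,\phi_1$ and

$$i\partial_t\phi=(\tfrac12p^2+Vp_z)\phi+A\,\mathrm{Re}\,\phi+iWP'\,\mathrm{Im}\,\phi+U\chi,\qquad\phi(0)=0,\tag{4}$$

with $A_{\alpha\beta}=WP'_{\alpha\beta}+2g_{\alpha\beta}\chi_\alpha\chi_\beta$. Let $\rho\,n(x,t)$ be the exact density, and let av denote the spatial average. Expectations of one-atom operators, such as $\langle P'\rangle$, are per atom.

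> **Result I.** Let $\eta$ be sufficiently small, $\lambda\ge\eta^{1/2}$ and $\lambda(1+t)\le1$. Let the initial state, pure or mixed, be translation invariant, with
> $$\langle H\rangle\le C\lambda^2N,\qquad\langle P'\rangle\le C\lambda^2.\tag{5}$$
> Such states exist. For every $\zeta$ with $|\zeta|\le1$ and wavevectors $|q|\le q_0$,
> $$\left|\mathrm{av}\,\zeta\,(n-1-\lambda n_B)\right|\le\lambda^2\Lambda(t),\qquad\Lambda(t)=Ce^{Ct}.\tag{6}$$
> Put $\mathcal V(\psi)=\frac12\sum g_{\alpha\beta}(|\psi_\alpha|^2-\chi_\alpha^2)(|\psi_\beta|^2-\chi_\beta^2)$, and suppose in addition that
> $$\mathcal V(\psi)+\gamma|\psi_2|^2\ge0\ \text{ on }\mathbb C^2,\quad\text{for some }0\le\gamma<W-k^2/2.\tag{7}$$
> Then $\Lambda(t)=C(1+t)^8$. Moreover, (5) then holds for every translation-invariant ground state, and for the Gibbs state at any fixed temperature.

If $g_{\uparrow\downarrow}^2\le g_{\uparrow\uparrow}g_{\downarrow\downarrow}$, condition (7) just says $W>k^2/2$. For equal scattering lengths this is true at the band minimum whenever $\delta\ne0$ or $\Omega>k^2/2$.

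For the proof we purify mixed states and take $\Psi(0)$ in the domain of $H$; the general case follows by approximation. Test functions have bounded derivatives of every order used, as band-limited ones do. We have $\langle H_0\rangle\le CN$ throughout, because $H_0\le2H+CN$ and the probe changes $\langle H\rangle$ by at most $C\lambda(1+t)N$.

One elementary inequality will be used repeatedly. On a ball or cube of size $\sigma\ge a$ containing the origin,

$$\int\left[\frac a{\sigma^3}+\frac{a^2}{(a+|r|)^4}\right]|\Phi|^2\le C\int\left(|\nabla\Phi|^2+\Phi^\dagger w\Phi\right).\tag{8}$$

Indeed, the weight on the left and each $w_{\alpha\beta}$ have bounded $L^{3/2}$ norm and integral comparable to $a$. The mean $\Phi_0$ obeys $\|\Phi-\Phi_0\|_6\le C\|\nabla\Phi\|_2$. Hence the right side controls $a|\Phi_0|^2$, and then the left side.

Let us first separate out the energy of pair correlations. Set $R=\eta^{11}$, so that $a/R^2=\eta^9$ and $a/R^3=\eta^{-2}$. Start from the radial solution of $\Delta f_0=wf_0$ that equals $1-ag/|r|$ outside the potential. Multiply its derivative by a smooth function of $|r|/R$ that decreases from 1 to 0 on $[\frac12,1]$, integrate outward, and normalize the result $f$ to 1 for $|r|\ge R$. With $u=w-\Delta f/f$, we have $C^{-1}\le f\le1$, $u\ge0$ and

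$$|\nabla^l(1-f)|\le\frac{Ca}{(a+|r|)^{l+1}}\ \ (l\le2),\qquad|u|+R|\nabla u|\le\frac{Ca}{R^3},\qquad\rho\int u=g+O(a/R).$$

For a pair $ij$, let $r=x_i-x_j$, let $c$ be the midpoint, and let $d_{ij}$ be the distance from $c$ to the nearest other atom. Call the pair *isolated* if $|r|<R$ and $d_{ij}\ge5R$, and let $I_{ij}$ be the indicator of this event. No atom belongs to two pairs with $|r|<R$ and $d_{ij}>4R$.

Put $F_i=\sum_jI_{ij}\nabla\log f(x_i-x_j)$ and $D_i=\nabla_i-F_i$. Since $d_{ij}$ does not depend on $r$, integration by parts in $r$ gives the identity

$$\langle H_0\rangle=\tfrac12\sum_i\|D_i\Psi\|^2+\sum_{i<j}\langle(1-I_{ij})w_{ij}\rangle+\sum_{i<j}\langle I_{ij}u_{ij}\rangle.\tag{9}$$

As a function of $x_1$, the field $F_1$ lives on disjoint balls $|x_1-x_j|<R$, where it is at most $Ca/|x_1-x_j|^2$. Hardy's inequality on these balls gives, with $H^1$ norms in $x_1$ only,

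$$|\langle\Psi',F_1\Psi\rangle|\le C\eta^9\|\Psi'\|_{H^1}\|\Psi\|_{H^1}.\tag{10}$$

Next we show that the gas is locally classical. Let $o(x)$ be a matrix test function. Let $G(c,r)$ be an exchange-symmetric pair matrix supported in $|r|\le R$, with $|G|+|\nabla_cG|\le C\eta^{-2}$. We construct a positive measure $\mathbb E$ on positions $x$ and spinors $\psi\in\mathbb C^2$, depending only on the state, such that

$$\begin{aligned}\mathrm{av}\,\zeta&=\mathbb E\,\zeta(x)+O(\eta),\qquad\langle o\rangle=\mathbb E\,\psi^\dagger o(x)\psi+O(\eta),\\ \frac1N\sum_{i<j}\langle I_{ij}G_{ij}\rangle&=\frac\rho2\,\mathbb E\left\langle\psi^{\otimes2},\int G(x,r)\,dr\;\psi^{\otimes2}\right\rangle+O(\eta).\end{aligned}\tag{11}$$

Divide space into boxes $B$ of side $\ell\in[\eta^8,2\eta^8]$. They contain $n_B$ atoms, with mean $\bar n=\rho\ell^3\asymp\eta^{-7}$. Translate the grid so that the expected number of atoms within $6R$ of a face is at most $C\eta^3N$.

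For $b=\eta^{-1}$ or $\eta^{-3}$, cut each box into equal cubes, numbering between $b\bar n/16$ and $b\bar n/2$. If $n_B>b\bar n$, at least half of the atoms in $B$ share a cube with another atom. Applying (8) to the coordinate of each such atom gives

$$\sum_B\langle n_B\mathbf 1(n_B>b\bar n)\rangle\le CN/b.\tag{12}$$

Let $\Pi_B$ project on states in which $n_B\le\eta^{-3}\bar n$ and all atoms in $B$ have a spatially constant wave function. The Neumann gap $\pi^2/\ell^2$ and (12) give

$$\sum_B\langle n_B(1-\Pi_B)\rangle\le C(\eta^{-3}\bar n\ell^2+\eta^3)N.$$

The first term, which is $O(\eta^6N)$, accounts for the boxes with $n_B\le\eta^{-3}\bar n$.

In the pair sum, drop the pairs with $c$ within $5R$ of a face, drop the boxes with $n_B>\eta^{-3}\bar n$, and evaluate $G$ at the center $x$ of the box. These steps cost $O(\eta N)$. What remains in $B$ is an operator $G_B$ on its own atoms, bounded by $C\eta^{-2}n_B$. By the Schwarz inequality, replacing it by $\Pi_BG_B\Pi_B$ costs $C\eta^{-2}(\eta^6)^{1/2}N$ in total. Integration over positions gives

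$$\Pi_BG_B\Pi_B=\Pi_B\frac{\varrho}{\ell^3}\sum_{i<j}\int G_{ij}\,dr,\qquad\varrho=\left(1-\frac{10R}\ell\right)^3\left(1-\frac{4\pi(5R)^3}{3\ell^3}\right)^{(n_B-2)_+}.$$

On the range of $\Pi_B$ the spin state is symmetric. By the quantum de Finetti theorem [17], the two-spin marginal of a state on the symmetric subspace of $n_B$ spins-$\frac12$ is within $16/n_B$, in trace norm, of a mixture of products $\hat\psi^{\otimes2}$. Set $\psi=(n_B/\bar n)^{1/2}\hat\psi$ on this range, and $\psi=0$ on its complement.

Averaging over boxes defines a probability measure $\mathbb E_0$. It satisfies the first line of (11), and $\mathbb E=\varrho\,\mathbb E_0$ satisfies the second. Finally, $0\le1-\varrho\le\min(1,C\eta^3+C\eta^2n_B/\bar n)$. With (12) at $b=\eta^{-1}$, this gives $\mathbb E_0(1-\varrho)(1+|\psi|^2)\le C\eta$. Thus $\mathbb E$ satisfies the first line too, and (11) is proved. The choice $G=u$ shows that $\mathbb E|\psi|^4\le C$.

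We may now measure the distance from the dressed condensate by

$$\varepsilon=\|D_1\Psi\|^2+\frac1N\sum_{i<j}\langle(1-I_{ij})w_{ij}\rangle+\mathbb E\,\mathcal D+\langle P'\rangle+\eta,\qquad\mathcal D=(|\psi|^2-1)^2+|\psi_2|^2.$$

Equations (9) and (11) yield

$$\frac{\langle H\rangle}N=\tfrac12\|D_1\Psi\|^2+\frac1N\sum_{i<j}\langle(1-I_{ij})w_{ij}\rangle+\mathbb E\mathcal V+\langle Vp_z+WP'\rangle+O(\eta).\tag{13}$$

We have $\mathcal V+C|\psi_2|^2\ge\mathcal D/C$. For bounded $\psi$ this follows from $\mu>0$, and for large $\psi$ from $g_{\alpha\beta}>0$. Also, (10) implies

$$|\langle P'o\,p\rangle|\le C\langle P'\rangle^{1/2}\|D_1\Psi\|+C\eta\le C\varepsilon.\tag{14}$$

Since $V_{11}=0$, the middle expression also bounds $|\langle Vp_z\rangle|$. Therefore

$$\varepsilon\le C\left(\langle H\rangle_+/N+\langle P'\rangle+\eta\right).\tag{15}$$

Under (7), the energy alone controls $\langle P'\rangle$. The matrix $\frac12p_z^2+Vp_z+\frac12k^2P'$ has positive trace and determinant $\frac14p_z^2(p_z-\kappa_2)^2$, so it is nonnegative. On momenta $|p_1|\le1/\eta$, (10) lets us replace $D_1\Psi$ by $\nabla_1\Psi$ with error $O(\eta^8)$. Higher momenta contribute $O(\eta)$ to $\langle Vp_z\rangle$. Hence (13) gives

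$$\langle H\rangle/N\ge(W-\gamma-k^2/2)\langle P'\rangle-C\eta.\tag{16}$$

Let us now treat the collisions. Those of non-isolated pairs obey

$$a^{-2}\sum_{i<j}\langle(1-I_{ij})\mathbf 1(|r|\le r_0a)\rangle\le C\varepsilon N.\tag{17}$$

For $4R<d_{ij}<5R$ this is (8) in the variable $r$, because $D=\nabla$ for both atoms. Call the remaining pairs in (17) *crowded*, and let $\mathcal N$ count their atoms. Sort these atoms into cubes of side $a/C$, within which $w\ge a^{-2}/C$. Two of them in one cube cannot form an isolated pair. The number of crowded pairs is at most $C$ times the sum of the squared occupations, and so at most $C\mathcal N+Ca^2\sum(1-I_{ij})w_{ij}$.

To bound $\langle\mathcal N\rangle$, fix all atoms except $i$. Atom $i$ can be crowded only within $r_0a$ of an atom $j$ that has another neighbor within $4.5R$. Choose a maximal $r_0a$-separated set of such atoms. The balls of radius $2r_0a$ around them cover this region with bounded overlap, and on each ball $I_{ij}=0$ and $D_i=\nabla_i$. Applying (8) to these balls completes the proof of (17).

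Isolated collisions need more care, since the direct estimate of their effect has an error $\sqrt\varepsilon$, as large as the signal. The dangerous term turns out to be a time derivative. Put $\mathfrak h=-\Delta_r+w-u$, so that $\mathfrak hf=0$. Let $T(c,r)$ and $\xi(c,r)$ be smooth exchange-symmetric matrices supported in $|r|\le R$, with $T$ Hermitian and

$$Tf=\mathfrak h\xi,\qquad|T|\le\frac{Ca}{(a+|r|)^3},\qquad|\xi|+|\nabla_c\xi|\le\frac{Ca}{a+|r|}.\tag{18}$$

We claim that

$$\frac1N\sum_{i<j}\langle I_{ij}T_{ij}\rangle=\frac{d\mathcal J}{dt}+O(\varepsilon),\qquad|\mathcal J|\le C\eta,\tag{19}$$

with $\mathcal J$ real-linear in $\xi$.

Fix $c$ and the other atoms, and write $\Phi(r)$ for $\Psi$ on $|r|<R$. Let $\pi\Phi$ be the average of $f^{-1}\Phi$ against a smooth radial bump of scale $R$, supported in $R/2<|r|<R$. The remainder $\Phi'=\Phi-f\pi\Phi$ satisfies $\|\Phi'\|_6\le C\|\nabla(f^{-1}\Phi)\|_2$. Because $\int fTf\,dr=\int(\mathfrak hf)\xi\,dr=0$,

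$$\langle\Phi,T\Phi\rangle=2\,\mathrm{Re}\langle\Phi,Tf\pi\Phi\rangle+\langle\Phi',T\Phi'\rangle.\tag{20}$$

For an isolated pair, $f\nabla_r(f^{-1}\Phi)=\frac12(D_i-D_j)\Psi$. As $\|T\|_{3/2}\le C$, the last term of (20) sums to $O(\varepsilon N)$.

In the first term we replace $\mathbf 1(d_{ij}\ge5R)$ by $\vartheta_{ij}$, which rises linearly from 0 to 1 on $4R\le d_{ij}\le5R$. Since $\|T\|_{6/5}\le C\sqrt a$, inequality (8) gives

$$|\langle\Phi,Tf\pi\Phi\rangle|=|\langle\Phi',Tf\pi\Phi\rangle|\le C\sqrt a\,|\pi\Phi|\,\|\Phi'\|_6\le C\int\left(|\nabla\Phi|^2+\Phi^\dagger w\Phi\right).$$

The added pairs are not isolated, so this replacement also costs $O(\varepsilon N)$.

Define $\mathcal J=\frac2N\,\mathrm{Im}\sum_{i<j}\langle\Psi,\vartheta_{ij}\xi\pi\Psi\rangle$. The operator $\xi\pi$ has norm at most $Ca/R$, which bounds $\mathcal J$. In $d\mathcal J/dt$, the operator $\mathfrak h$ standing to the left of $\xi\pi$ produces exactly the first term of (20). The other contributions are as follows.

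- The remaining $u$ on the left gives an operator of norm at most $Ca^2/R^4$.
- On the right, $\pi w=0$, and integration by parts gives $\|\xi\pi\Delta\Phi\|\le C(a/R^2)\|\nabla\Phi\|$.
- The other one-body terms of atoms $i,j$, including the probe, give $Ca/R$ times at most one gradient.
- Derivatives in $c$ and in the other coordinates enter only through $\nabla(\vartheta_{ij}\xi\pi)$, which has norm at most $Ca/R^2$. This involves only $c$ and the nearest third atom, which must lie within $5R$. Each atom plays that role for a bounded number of pairs.
- Potentials joining $i$ or $j$ to other atoms vanish on the support. All remaining terms commute with $\vartheta_{ij}\xi\pi$.

By the Schwarz inequality and $\langle H_0\rangle\le CN$, these errors total $O(\eta^9)$. This proves (19).

We apply (19) twice. Write $\simeq$ for equality up to $O(\varepsilon)$ and the time derivative of an $O(\eta)$ term that is linear in the test function. In both applications (17) removes the non-isolated pairs. For isolated pairs we expand the test function about $c$, which by (8) costs $O(R)$ per atom.

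The first application is the collisional torque on the spin. Let $O=o(c)\otimes1+1\otimes o(c)$, with $o$ Hermitian. Then (18) holds with $T=i[w-u,O]$ and $\xi=i[O,f]$. The remainder $i[u,O]$ is evaluated by (11), giving

$$\frac1N\sum_{i<j}\langle i[w_{ij},o_i+o_j]\rangle\simeq\mathbb E\,\psi^\dagger i[M(\psi),o]\psi.\tag{21}$$

The second is the stress, tested against a real vector field $\zeta$. Let $S$ be the symmetric part of $\nabla\zeta$. From $\sum_i\langle\nabla_i\Psi,S\nabla_i\Psi\rangle$ subtract the same expression with $D_i$, which is $O(\varepsilon N)$. After integration by parts in $r$, the difference is the pair matrix $-2S\!:\!\nabla^2f/f$ on isolated pairs. Differentiating $\mathfrak hf=0$ shows that (18) holds with

$$T=-2S\!:\!\nabla^2f/f-Sr\cdot\nabla(w-u),\qquad\xi=Sr\cdot\nabla f.$$

The remainder $-Sr\cdot\nabla u$ has integral $\mathrm{div}\,\zeta\int u$. Thus

$$\frac1N\Big[\sum_i\langle\nabla_i\Psi,S\nabla_i\Psi\rangle-\sum_{i<j}\langle(\zeta_i-\zeta_j)\cdot\nabla w_{ij}\rangle\Big]\simeq\tfrac12\mathbb E\,(\mathrm{div}\,\zeta)\,\psi^\dagger M(\psi)\psi.\tag{22}$$

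The equations of motion can now be closed. Let $\hat\gamma$ be the one-body density matrix divided by $\rho$. Put $\Gamma=\hat\gamma(x,x)$ and $K=(p\hat\gamma)(x,x)$, and define $n=\mathrm{tr}\,\Gamma$, $j=\mathrm{Re\,tr}\,K$ and $m=\Gamma_{21}$. The Schrödinger equation gives exactly

$$\begin{aligned}i\partial_t\Gamma&=\tfrac12p\cdot(K+K^\dagger)+VK_z-K_z^\dagger V+[WP'-M,\Gamma]+\text{torque},\\ \partial_t\,\mathrm{av}(\zeta\cdot j)&=\mathrm{av}\left(-\tfrac14n\,\Delta\,\mathrm{div}\,\zeta+\partial_z\zeta\cdot\mathrm{Re\,tr}\,VK-\lambda n\,\zeta\cdot\nabla U\right)+\text{stress}.\end{aligned}$$

The torque contributes the left side of (21) to $\partial_t\langle o\rangle$, and the stress is the left side of (22).

When tested, $\Gamma_{22}$ is $O(\varepsilon)$, and so is $KP'$ by (14). Since $K-K^\dagger=p\Gamma$, it follows that $K_{21}\simeq pm$ and $K_{11}\simeq j+\frac12pn$. The polynomials in (21) and (22) differ by $O(\mathcal D)$ from their linearizations in $|\psi|^2-1$ and $\bar\psi_1\psi_2$. By (11), these two quantities average to $n-1$ and $m$, and $\mathrm{av}\,\zeta(n-1)=O(\sqrt\varepsilon)$. Up to a further error $O(\lambda\sqrt\varepsilon)$, we obtain

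$$\begin{aligned}\partial_tn&\simeq-\mathrm{div}\,j-2\kappa_1\partial_z\mathrm{Re}\,m,\\ \partial_tj&\simeq-\nabla\left[(\tfrac12A_{11}-\tfrac14\Delta)(n-1)+A_{12}\mathrm{Re}\,m+\kappa_1\partial_z\mathrm{Im}\,m+\lambda U\right],\\ i\partial_tm&\simeq(\tfrac12p^2-\kappa_2p_z)m+\kappa_1(j_z+\tfrac12p_zn)+\tfrac12A_{12}(n-1)+A_{22}\mathrm{Re}\,m+iW\,\mathrm{Im}\,m.\end{aligned}\tag{23}$$

By (4), the fields $(n-1,j,m)=\lambda(2\,\mathrm{Re}\,\phi_1,\nabla\mathrm{Im}\,\phi_1,\phi_2)$ solve these equations with no error.

It remains to show that $\varepsilon$ stays small. Let $\bar\varepsilon(t)$ be its supremum up to time $t$. The work done by the probe is

$$\frac{\langle H\rangle_t-\langle H\rangle_0}N=\lambda\int_0^t\mathrm{av}\,(n-1)\partial_{t'}U\,dt'-\lambda\,\mathrm{av}\,(n-1)U\Big|_0^t\le C\lambda(1+t)\sqrt{\bar\varepsilon}.$$

For $o=P'$, the linearization of $\psi^\dagger i[M(\psi)-M,o]\psi$ vanishes. Hence (14) and (21) give $\partial_t\langle P'\rangle\simeq0$. By (5) and (15),

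$$\bar\varepsilon(t)\le C\lambda^2(1+t)^2+C\int_0^t\bar\varepsilon,\tag{24}$$

so $\bar\varepsilon\le C\lambda^2e^{Ct}$. Under (7), Eq. (16) removes the integral from (24).

Now test (23) against the solution of the adjoint linear system that ends at $\zeta$. This solution is the convolution of $\zeta$ with a kernel whose Fourier transform is the propagator of (23), smoothly cut off at $|q|=2q_0$. The $L^1(\mathbb R^3)$ norm of the kernel is bounded by the $H^2$ norm of that symbol. It is therefore at most $Ce^{Ct}$, whatever the volume. The initial fields are constant in space and do not affect $n$. Integration in time proves (6).

Under (7) the propagator grows only polynomially. Expanding (7) at $\chi$ gives $A\ge(W-\gamma)P'$. By the matrix inequality used for (16), the conserved energy of the unforced Eq. (4) controls $\|\phi_2\|^2$. Since $V_{11}=0$ and $A_{11}>0$, this energy is equivalent to

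$$\|\nabla\phi\|^2+\|\mathrm{Re}\,\phi_1\|^2+\|\phi_2\|^2.\tag{25}$$

The transverse part of $j$ is conserved and acts as a bounded source, so the propagator is $O(1+t)$. By Duhamel's formula its first two $q$-derivatives are $O((1+t)^5)$. Together with (24), this gives $\Lambda=C(1+t)^8$.

To construct a state satisfying (5), give each list of labels $(\alpha_i)$ the amplitude $\prod_i\chi_{\alpha_i}$ times the normalized function $\prod_{i<j}f_{\alpha_i\alpha_j}(x_i-x_j)$. We have $\prod f^2\ge1-\sum(1-f^2)$ and $\rho\int(1-f^2)\le CR^2$. Deleting the factors that contain one atom therefore changes the squared norm by a factor $1+O(R^2)$, and the normalized function by $O(R)$. It follows that $\langle P'\rangle\le CR^2$.

The two-body terms of $\langle H_0\rangle/N$ are at most $\mu/2+C\eta$, because $\int(|\nabla f|^2+wf^2)\le\int u$. The three-body terms are at most $C(\rho\int|\nabla f|)^2\le CR^2$. Also $\langle M\rangle=\mu$ and $|\langle Vp_z\rangle|\le C\langle P'\rangle^{1/2}$. Thus $\langle H\rangle\le C\eta N$, for this state and hence for every ground state.

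The energy of a Gibbs state exceeds the ground-state energy by at most the temperature times the entropy. Comparison with the ideal gas at inverse temperature $a^{2/5}$ bounds the entropy by $Ca^{2/5}(\langle H_0\rangle+N)$. So again $\langle H\rangle\le C\eta N$. Under (7), Eq. (16) supplies the bound on $\langle P'\rangle$, and Result I is proved.

Let us turn to the critical velocity. With $E=q^2/2$, the Fourier components of $(\mathrm{Re}\,\phi,\,i\,\mathrm{Im}\,\phi)$ evolve under the matrix $\tau\mathcal H$, where

$$\mathcal H(q)=\begin{pmatrix}E+A&q_zV\\q_zV&E+WP'\end{pmatrix},\qquad\tau=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

If $\mathcal H>0$, the eigenvalues are $\omega_\pm(q)$ and $-\omega_\pm(-q)$, with $0<\omega_-\le\omega_+$. From here on we assume *stability*: $\mathcal H(q)>0$ and $\omega_-(q)\ge|q|/C$ for $q\ne0$.

Stability follows from (7), by (25). It also holds for equal scattering lengths at the degenerate minima $\delta=0$, $\Omega<k^2/2$, where $W=k^2/2$. There the only extra single-particle zero is at $q=\kappa_2\hat z$. Its spinor overlaps $\chi$, so the interaction lifts it, while $W>2\kappa_1^2$ gives the bound (25) near $q=0$.

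For a unit vector $e$, let $s_L(e)=\inf_{q>0}\omega_-(qe)/q$. The velocities allowed by Landau's criterion [7] form the convex set

$$\mathcal K=\{v:\ v\cdot e\le s_L(e)\text{ for all }e\}.$$

Along the Raman axis the critical speeds are $s_L(\pm\hat z)$, since transverse momentum only increases $\mathcal H$.

For a phase speed $s$, put $b=\kappa_1e_z$ and $y=s+\kappa_2e_z$. The matrix $\mathcal H(qe)-sq\tau$ maps the vector $(0,1,-qb/E,qy/(E+W))$, which carries no density fluctuation, to $(\mathcal R_1,\mathcal R_2,0,0)$, where

$$\mathcal R_1=A_{12}+2b\left(s+\frac{yE}{E+W}\right),\qquad\mathcal R_2=E+A_{22}-2b^2-\frac{2y^2E}{E+W}.\tag{26}$$

For $0\le s\le s_L$ the matrix is nonnegative, so $\mathcal R_2\ge0$ for all $E>0$. In particular, $A_{22}\ge2\kappa_1^2$.

For symmetric $2\times2$ blocks,

$$\det\begin{pmatrix}X&Z\\Z&Y\end{pmatrix}=\det X\det Y-\mathrm{tr}(\mathrm{adj}X\;Z\;\mathrm{adj}Y\;Z)+(\det Z)^2.$$

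This gives $\det(\mathcal H-sq\tau)=E\,\mathcal P(E)$, where $\mathcal P=E^3+c_2E^2+c_1E+c_0$ and

$$\begin{aligned}c_2&=\mathrm{tr}A+W-2(s^2+y^2+2b^2),\\ c_1&=\det A+W(\mathrm{tr}A-2s^2-2b^2)-2(\alpha_1+\alpha_2)+4(sy-b^2)^2,\\ c_0&=W(\det A-2\alpha_1).\end{aligned}\tag{27}$$

Here $\alpha_1=A_{22}s^2+2A_{12}bs+A_{11}b^2$ and $\alpha_2=A_{22}b^2+2A_{12}by+A_{11}y^2$. Stability makes $c_0\ge0$ near $s=0$. As a strictly concave quadratic in $s$, $c_0$ then has a single positive zero. This is the sound velocity (compare Ref. [5]),

$$c_s=\frac{-A_{12}b+\sqrt{(A_{22}/2-b^2)\det A}}{A_{22}}.\tag{28}$$

> **Result II.** The direction $e$ is phonon-limited, meaning $s_L=c_s$, if and only if
> $$c_1\ge0\quad\text{and}\quad c_2\ge-2\sqrt{c_1}\qquad\text{at }s=c_s.\tag{29}$$
> Otherwise $s_L<c_s$, and $s_L$ is the least $s>0$ at which $\mathcal P$ has a positive multiple root. In either case,
> $$s_L\le\sqrt{W/2}+\sqrt{A_{22}/2-b^2}-\kappa_2e_z.\tag{30}$$

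To see this, note that $E\mathcal P=\prod_\pm[\omega_\pm(qe)-sq][\omega_\pm(-qe)+sq]$. Thus $\mathcal P>0$ on $E>0$ when $0\le s<s_L$, which forces $s_L\le c_s$. For $s>s_L$ there is a positive root, because $\omega_-/q\to\infty$. If $s_L<c_s$, these roots accumulate at some $E>0$ as $s\downarrow s_L$. The limiting root is multiple, since $\mathcal P\ge0$ at $s=s_L$.

If $s_L=c_s$, then $E^2+c_2E+c_1\ge0$ on $E>0$, which is (29). Conversely, (29) allows $\omega_--c_sq$ at most one positive zero. This function is positive at large $q$. It is also positive at small $q$, where $\mathcal P>0$ and $\omega_+\to\sqrt{WA_{22}}>0$. Hence it is nowhere negative. Finally, (30) follows by optimizing $\mathcal R_2\ge0$ over $E$.

For equal scattering lengths, $A=\mathrm{diag}(2\mu,W)$ and the bound (30) does not depend on the interaction energy $\mu$. The coefficient of $\mu$ in $\mathcal P$ is $2(E+W)\mathcal R_2$, so $s_L$ increases to this bound as $\mu\to\infty$. Since $c_s\propto\sqrt\mu$, the phonon-limited direction found in Ref. [2] disappears at large $\mu$. At $\delta=0$ and $\Omega<k^2/2$, where the estimate $|\delta/k|$ of Ref. [2] vanishes, the critical speed toward the roton is positive and saturates at $\frac k2\left(1-\sqrt{1-4\Omega^2/k^4}\right)$.

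Finally, we consider the drag on a moving disorder potential. For integer $L$, place a copy of a real profile $U_0$ at each integer site, with independent equiprobable signs, and move the array at velocity $v$. Assume that $\hat U_0$ is smooth, compactly supported, and nonzero on the bounded set $\{q:\omega_-(q)\le v\cdot q\}$.

The momentum delivered per atom, averaged over the signs, is $\mathsf P(t)=-\lambda\int_0^t\mathrm{av}(n\nabla U)\,dt'$. Let $Y_\pm$ be the eigenvectors of $\tau\mathcal H$ belonging to $\omega_\pm$, normalized by $Y^\dagger\tau Y=1$. Put $Z_\pm=2|(Y_\pm)_1|^2$ and $\Delta_\pm=\omega_\pm-v\cdot q$.

> **Result III.** Assume stability and the hypotheses of (6). As $L\to\infty$, the exact many-body evolution gives
> $$\mathsf P(t)=\lambda^2\left[\mathsf I(t)+O(\lambda t\Lambda(t))+o(1)\right],\qquad\mathsf I(t)=\sum_\pm\int\frac{d^3q}{(2\pi)^3}\,q\,|\hat U_0|^2Z_\pm\frac{4\sin^2(\Delta_\pm t/2)}{\Delta_\pm^2}.\tag{31}$$
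> Moreover,
> $$\sup_t|\mathsf I(t)|<\infty\ \text{ for }v\in\mathrm{int}\,\mathcal K,\qquad\liminf_{t\to\infty}\frac{v\cdot\mathsf I(t)}t>0\ \text{ for }v\notin\mathcal K.\tag{32}$$

With $\lambda=\eta^{1/2}$, one may thus take the thermodynamic limit first, then the dilute limit, and then the long-time limit.

To prove (31), note that by (4) the density response kernel at wavevector $q$ is

$$-i\sum_\pm\left[Z_\pm(q)e^{-i\omega_\pm(q)t}-Z_\pm(-q)e^{i\omega_\pm(-q)t}\right].$$

The Fourier coefficients of $U$ have mean square $|\hat U_0|^2/L^3$. Apply (6) with $\zeta\propto\nabla U$, change $q$ to $-q$ in the second term of the kernel, and integrate twice in time. The result is a Riemann sum for $\mathsf I$.

Differentiating the kernel at $t=0$ gives the sum rule $\sum_\pm[(Z_\pm\omega_\pm)(q)+(Z_\pm\omega_\pm)(-q)]=q^2$. Hence $Z_\pm\le C|q|$. For $v\in\mathrm{int}\,\mathcal K$ we have $\Delta_\pm\ge|q|/C$, so the integrand of $\mathsf I$ is bounded uniformly in $t$. This is the first half of (32).

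Now let $v\notin\mathcal K$. The region $v\cdot q\le0$ again contributes a bounded amount to $v\cdot\mathsf I$, and the rest is nonnegative. For an open set of directions $e$, the function $\Delta_-$ changes sign along the ray $qe$. We must exclude the possibility that all these resonances carry no density. A null vector of $\mathcal H-(v\cdot q)\tau$ with vanishing first component is proportional to the vector used in (26). It therefore requires $\mathcal R_1=\mathcal R_2=0$ at $s=v\cdot e$.

If $v$ is not along $\hat z$, the pairs $(b,s)$ cover an open set. At fixed $E$, the two equations are level sets of an indefinite and a definite quadratic form in $(b,s)$, and have at most four common points. As $E$ varies, the solutions form a semialgebraic set of dimension at most one. Some direction therefore avoids them.

If $v=v_z\hat z$, then $\mathcal R_2=0$ determines $e_z^2$ from $E$. Solutions for infinitely many $e_z$ would imply the polynomial identity

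$$\kappa_1(E+A_{22})\left[(2v_z+\kappa_2)E+v_zW\right]=-A_{12}\left[\left(\kappa_1^2+(v_z+\kappa_2)^2\right)E+\kappa_1^2W\right].$$

Since $v_z\neq0$, this requires $v_z=-\kappa_2/2$ and $A_{22}=4\kappa_1^2W/k^2$. The inequality $A_{22}\ge2\kappa_1^2$ then gives $W\ge k^2/2$. But $\mathcal R_2=0$ becomes $E+W=k^2e_z^2/2$, which is impossible for $E>0$.

We can therefore choose a sign change of $\Delta_-$ at which $\omega_-$ is simple and $Z_->0$. Nearby rays have nearby zeros, and $\Delta_-$ is Lipschitz there. The set on which $|\Delta_-|\le1/t$ thus has volume at least $1/(Ct)$ in this neighborhood. On it the integrand of $v\cdot\mathsf I$ is at least $t^2/C$. This completes the proof of (32).

In summary, the density response and the anisotropic Landau threshold of a dilute Raman-dressed gas follow from its many-body dynamics in arbitrarily large volumes, for equal or unequal scattering lengths. Equation (6) describes the quantity measured by Bragg spectroscopy [4], and the crossover (29) could be sought with a moving speckle pattern.

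Several questions remain. The exponent in (1) is not optimized, and the bound is asymptotic rather than numerically useful. Hard cores, potentials with bound states and the stripe phase are not covered. The threshold (32) concerns drag of order $\lambda^2$, so it does not exclude higher-order losses or vortex shedding by strong obstacles. Since (21) and (22) were obtained before linearizing, they may provide a starting point for that nonlinear regime.

---

[1] L. D. Landau, J. Phys. (USSR) **5**, 71 (1941); N. N. Bogoliubov, *ibid.* **11**, 23 (1947).

[2] J. Higbie and D. M. Stamper-Kurn, Phys. Rev. Lett. **88**, 090401 (2002).

[3] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

[4] M. A. Khamehchi *et al.*, Phys. Rev. A **90**, 063624 (2014); S.-C. Ji *et al.*, Phys. Rev. Lett. **114**, 105301 (2015).

[5] G. I. Martone, Y. Li, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A **86**, 063621 (2012). For a review, see G. I. Martone, arXiv:2608.08121.

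[6] W. Zheng, Z.-Q. Yu, X. Cui, and H. Zhai, J. Phys. B **46**, 134007 (2013).

[7] Z.-Q. Yu, Phys. Rev. A **95**, 033618 (2017).

[8] G. E. Astrakharchik and L. P. Pitaevskii, Phys. Rev. A **70**, 013608 (2004); G. I. Martone and G. V. Shlyapnikov, arXiv:1805.12552.

[9] L. Liang and P. Törmä, arXiv:1903.08182.

[10] L. Erdős, B. Schlein, and H.-T. Yau, Ann. Math. **172**, 291 (2010).

[11] P. Pickl, Rev. Math. Phys. **27**, 1550003 (2015).

[12] A. Michelangeli and A. Olgiati, arXiv:1704.00150 and arXiv:1803.05410.

[13] D.-A. Deckert, J. Fröhlich, P. Pickl, and A. Pizzo, Adv. Math. **293**, 275 (2016); see also arXiv:2612.11427.

[14] OpenAI, *Ground-state condensation in the dilute hard-sphere gas* and *Quantum Depletion for Fixed Bounded Repulsive Potentials*, preprints (2026), github.com/openai/math.

[15] F. J. Dyson, Phys. Rev. **106**, 20 (1957); E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998); E. H. Lieb, R. Seiringer, and J. P. Solovej, Phys. Rev. A **71**, 053605 (2005).

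[16] B. Nachtergaele and H.-T. Yau, arXiv:math-ph/0209027; J. Chong, S. Shen, and Z. Zhang, arXiv:2409.14812.

[17] M. Christandl, R. König, G. Mitchison, and R. Renner, Commun. Math. Phys. **273**, 473 (2007).
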